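\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem*{Thm}{Theorem}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}[Prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Exam}[Prop]{Example}
\newtheorem{Exams}[Prop]{Examples}

\newcommand{\g}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
\newcommand{\p}{\mathbf p}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}

\begin{document}

\begin{center}
{\bf Central elements and Q-factorial terminalizations\\ for the covering of a nilpotent orbit closure}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The universal covering of a nilpotent orbit $O$ in a classical simple Lie algebra extends to a finite map $X\to\bar O$ with $X$ normal. Namikawa constructed a {\bf Q}-factorial terminalization of $X$ explicitly. We give a short proof of his theorem. The main step is to show that certain covers are smooth in codimension two. We deduce this in all types, spin covers included, from one elementary lemma on central elements.
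\end{abstract}

\begin{center}
{\bf Introduction}
\end{center}

Let $G$ be a simply connected complex semisimple group and $O\subset\g$ a nilpotent orbit. A connected \'etale covering $X^0\to O$ has an {\em associated finite cover} $\pi:X\to\bar O$, obtained by normalizing $\bar O$ in $\C(X^0)$. The Kirillov--Kostant form pulls back to a symplectic form on $X^0$, whose top power trivializes $K_X$. A {\em {\bf Q}-factorial terminalization} of $X$ is a crepant projective birational morphism $Y\to X$ with $Y$ normal, {\bf Q}-factorial and terminal. One exists by \cite{BCHM}, and the problem is to write it down.

For $X^0=O$ this was done by Namikawa \cite{N3} and Fu \cite{Fu}. For universal coverings in the classical Lie algebras it was done by Namikawa \cite{N1}. Matvieievskyi \cite{Ma}, following Losev, used Poisson deformations to show that every cover has a terminalization of the shape described below. The covers from which one induces are studied further in \cite{LMM}.

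Let $Q=U\cdot L$ be a parabolic subgroup, with $\fq=\fn\oplus\fl$, and suppose that $O$ is induced from a nilpotent orbit $O'=L\cdot x'\subset\fl$. We always take $X'\to\bar O'$ to be the finite cover associated with $L/(L^{x'})^0$, as in \cite{N2}. Put $\fn+X':=\fq\times_{\fl}X'\cong\fn\times X'$. The group $Q$ acts diagonally on this fibre product, so there is a diagram
$$
\begin{CD}
G\times^Q(\fn+X') @>{\mu'}>> Z\\
@V{\pi'}VV @VVV\\
G\times^Q(\fn+\bar O') @>{\mu}>> \bar O
\end{CD}
$$
in which $\mu[g,v]=Ad_g(v)$ and $Z$ is given by the Stein factorization of $\mu\circ\pi'$.

\begin{Thm}[Namikawa \cite{N1}]
Let $\g$ be a classical simple Lie algebra and $X^0\to O$ the universal covering. For $\g=sl(d)$, any connected \'etale covering is allowed. The algorithms of \S\S 1--3 produce, from the Jordan type of $O$, a triple $(Q,O',X')$ such that
\begin{enumerate}
\item[(1)] $O=\mathrm{Ind}^{\g}_{\fl}(O')$;
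\item[(2)] $X'$ is {\bf Q}-factorial and terminal;
\item[(3)] the $Q$-action on $\fn+\bar O'$ lifts to $\fn+X'$, and $Z\cong X$ over $\bar O$.
\end{enumerate}
The map $\mu'$ is a {\bf Q}-factorial terminalization of $X$.
\end{Thm}

The algorithms are those of \cite{N1}; our contribution is the proof. Most of \cite{N1} is devoted to showing that $X'$ is smooth over each orbit of codimension two. There one attaches a partial resolution to each such orbit and computes fundamental groups of its open subsets. The spin covers require, in addition, a description of the Levi subgroups of $Spin(m)$, an obstruction to lifting group actions, and a study of non-normal orbit closures.

We replace all of this by the following observation. A central element of the group acts on the cover as a deck transformation. If it lies in the identity component of the stabilizer of a boundary point $y$, it fixes the finite fibre over $y$ pointwise. If moreover it acts with order $h$, and the singularity at $y$ is $A_{h-1}$, then the cover is locally the quotient map $\C^2\to\C^2/(\Z/h\Z)$. The same holds for the centre of a suitable subgroup (Lemma \ref{key}). Three kinds of elements suffice: a scalar matrix, the generator of the kernel of $Spin(m)\to SO(m)$, and $-1$ on the sum of at most two Jordan blocks. A smaller saving is that (3) needs only a lower bound for $\deg\mu$.

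Several earlier ideas are close to this one. For $sl(d)$, the map $\pi$ is known to be bijective over the boundary; see \cite{BK} for the regular orbit and \cite{GLS} in general. Component groups of an orbit and of its boundary orbits are compared in \cite[Chapter 7]{LMM} for the exceptional groups. The closest is \cite[\S 1]{JLSY}, where pseudo-Levi subgroups are used to show that the local fundamental group of a special piece injects into $\pi_1(O)$. The involution that we use in case (a) of \S 2 already appears there. To our knowledge, Lemma \ref{key} and its application to spin covers, including the $A_3$ and the non-normal singularities, are new.

Our external inputs are the basic theory of nilpotent orbits \cite{CM}, the Kraft--Procesi description of $\bar O$ itself in codimension two, and Flenner's extension theorem for differential forms. They are stated where they are used. We use no result of \cite{N1}, no minimal model theory and no deformation theory.

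\setcounter{section}{-1}
\section{Preliminaries}

In this section $G$ is any connected reductive group and $O=G\cdot x$ is a nilpotent orbit. Put $A_G(x):=G^x/(G^x)^0$. This is also the component group of the reductive part of $G^x$, and it equals $\pi_1(O)$ if $G$ is semisimple and simply connected. Let $\pi:X_G(O)\to\bar O$ be the finite cover associated with $G/(G^x)^0$. The group $G$ acts on $X_G(O)$. So does $A_G(x)$, by right translations, and the quotient is the normalization of $\bar O$. Recall that $\bar O$ consists of finitely many orbits, all of even dimension.

\medskip\noindent
(P.1) {\bf {\bf Q}-factorial terminal singularities}

Both parts of the next lemma are known: see \cite{Fu,N1} for (1), while (2) is a case of the main result of \cite{N4}. We include proofs.

\begin{Lem}\label{qt}
Put $X=X_G(O)$.

{\rm (1)} If the reductive part of $[\g,\g]^x$ is semisimple, then $\mathrm{Cl}(X)$ is finite.

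{\rm (2)} If $X$ is smooth over every orbit of codimension $2$ in $\bar O$, then $X$ is terminal.
\end{Lem}

\begin{proof}
(1) Write $\pi^{-1}(O)=S/H$, where $S$ is the simply connected cover of $[G,G]$. Its complement in $X$ has codimension $\ge2$, so $\mathrm{Cl}(X)=\mathrm{Pic}(S/H)$. Since $\mathrm{Pic}(S)=0$, this is a quotient of $\mathrm{Hom}(H,\C^*)$ \cite[Proposition 3.2]{KKV}. The latter group is finite, because $H^0$ has no nontrivial character.

(2) Let $\omega$ be the pull-back of the Kirillov--Kostant form. It has weight $1$ under scaling, so $\omega=d\theta$, where $\theta$ is the contraction of $\omega$ with the Euler vector field. Both forms extend to $X_{reg}$. Let $f:\tilde X\to X$ be a $G$-equivariant projective resolution which is an isomorphism over $X_{reg}$, and put $\nu=\pi\circ f$. Flenner's theorem \cite{Fl} says that a $p$-form on $X_{reg}$ extends to $\tilde X$ if $p<\mathrm{Codim}_X\mathrm{Sing}(X)-1$. Here the codimension is at least $4$, so $\theta$ and $\omega$ extend. The discrepancy of an exceptional prime divisor $E$ is the order of vanishing of the top power of $\omega$ along $E$. It therefore suffices to show that $\omega$ is degenerate at a general point $u\in E$.

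The divisor $E$ is $G$-stable, and $\nu(E)$ is the closure of an orbit of dimension $\le\dim X-4$. Hence the fibre $F$ of $\nu|_E$ through $u$ is smooth at $u$, has dimension $\ge3$ there, and satisfies $T_uE=T_uF+\g\cdot u$. The identity $\omega(\xi\cdot u,-)=\pm d\langle\nu,\xi\rangle$ for $\xi\in\g$ holds on the open orbit, hence everywhere. It gives $\omega(\g\cdot u,T_uF)=0$. Also $\omega=d\theta$ vanishes on $T_uF$, since a regular $1$-form on a resolution of the projective variety $F$ is closed. Thus $T_uF$ is orthogonal to the hyperplane $T_uE$. If $\omega$ were nondegenerate at $u$, this would force $\dim T_uF\le1$.
\end{proof}

\noindent
(P.2) {\bf Induced orbits and generalized Springer maps}

For $Q=U\cdot L$ and a nilpotent orbit $O'=L\cdot x'$, the induced orbit $O=\mathrm{Ind}^{\g}_{\fl}(O')$ is the orbit which meets $\fn+O'$ in a dense set. Induction is transitive, and the projective map $\mu:G\times^Q(\fn+\bar O')\to\bar O$ is surjective and generically finite \cite[\S 7.1]{CM}. Put $X'=X_L(O')$ and $Y=G\times^Q(\fn+X')$, and define $\mu':Y\to Z$ as in the Introduction. The following is standard (cf.\ \cite{N1,LMM,Lo}).

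\begin{Lem}\label{ind}
{\rm (1)} $Z\to\bar O$ is associated with a connected \'etale covering of $O$ of degree $\deg\mu\cdot|A_L(x')|$. In particular, this covering is universal as soon as
$$\deg\mu\cdot|A_L(x')|\ \ge\ |\pi_1(O)|.$$

{\rm (2)} If $X'$ is terminal and $\mathrm{Cl}(X')$ is finite, then $\mu'$ is a {\bf Q}-factorial terminalization of $Z$.
\end{Lem}

\begin{proof}
(1) The variety $Y$ is normal and irreducible, of dimension $\dim O$. Every $G$-orbit in $Y$ lying over $O$ is therefore open, and there is exactly one. It is the required covering.

(2) The map $\mu'$ is projective and birational. Over each translate of the big cell of $G/Q$, the variety $Y$ is the product of $X'$ with an affine space. Hence $Y$ is {\bf Q}-factorial and terminal.

On $\fn\times L/(L^{x'})^0$, take the product of a constant volume form and the symplectic volume form. An element $q\in Q$ multiplies it by $\det(Ad_q|_{\fn})$, which is the inverse of $\det(Ad_q|_{\g/\fq})$. We thus get a $G$-invariant volume form on $Y$ without zeros or poles in codimension one. On the open orbit it is, by invariance, a constant multiple of the top power of $\omega$. So $K_Y=(\mu')^*K_Z$.
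\end{proof}

\noindent
(P.3) {\bf Finite coverings over an orbit of codimension two}

Let $\Gamma_h$ be the group of $h$-th roots of unity, acting on $\C^2$ by $\mathrm{diag}(\zeta,\zeta^{-1})$. An analytic germ has {\em type $A_{h-1}$} if it is the product of $(\C^2/\Gamma_h,0)$ and a smooth germ.

\begin{Lem}\label{key}
Let $y$ lie in an orbit of codimension $2$ in $\bar O$, and suppose that every branch of $\bar O$ at $y$ has type $A_{h-1}$. Let $M\subset G$ be a closed subgroup and $z$ a central element of $M$ such that
\begin{enumerate}
\item[(i)] $y\in\overline{M\cdot x}$;
\item[(ii)] $z\in(G^y)^0$;
\item[(iii)] $z\in G^x$, and the class of $z$ in $A_G(x)$ has order at least $h$.
\end{enumerate}
If there is more than one branch, assume that $M=G$. Then $X=X_G(O)$ is smooth at every point over $y$.
\end{Lem}

\begin{proof}
Let $\tilde x$ be the base point of $G/(G^x)^0$, and let $\delta$ be the deck transformation given by right translation by $z$. For $g\in M$ we have
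$$\delta(g\tilde x)=gz\tilde x=z(g\tilde x).$$
So $\delta$ and $z$ agree on $\overline{M\cdot\tilde x}$. Since $\pi$ is finite, (i) shows that this closure contains a point $\tilde y$ over $y$. The connected group $(G^y)^0$ acts trivially on the finite set $\pi^{-1}(y)$. Hence $\delta\tilde y=z\tilde y=\tilde y$ by (ii).

By (iii), the stabilizer of $\tilde y$ in $A_G(x)$ has order at least $h$. So the normal germ $(X,\tilde y)$ has degree at least $h$ over a branch $(\C^2/\Gamma_h\times\C^N,0)$. It is \'etale over the smooth part of this branch, whose local fundamental group is $\Gamma_h$. It therefore restricts to the universal covering of the smooth part, and $(X,\tilde y)\cong(\C^2\times\C^N,0)$ by normality.

If $M=G$, then $\tilde y$ can be any point of $\pi^{-1}(y)$. If there is only one branch, then $A_G(x)$ is transitive on $\pi^{-1}(y)$. In both cases all points over $y$ are smooth.
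\end{proof}

We shall apply this to Levi subgroups. The next remark lets us compute in $G$ instead.

\begin{Lem}\label{levi}
For a Levi subgroup $L\subset G$ and $y\in\fl$, we have $L\cap(G^y)^0=(L^y)^0$.
\end{Lem}

\begin{proof}
The left side is the centralizer of the torus $Z(L)^0$ in the connected group $(G^y)^0$. Such a centralizer is connected \cite[Corollary 11.12]{Bo}.
\end{proof}

In what follows a partition $\p=[p_1\ge p_2\ge\cdots]$ is padded with zeros. Its {\em members} are its positive parts, and $r_i$ is the multiplicity of the member $i$. Partitions are added row by row.

\section{$\g=sl(d)$}

Put $G=SL(d)$. Let $x$ have Jordan type $\p$, and let $c$ be the greatest common divisor of the members of $\p$. The reductive part of $G^x$ is
$$\Big\{(g_i)\in\prod GL(r_i)\ \Big|\ \prod\det(g_i)^i=1\Big\},$$
and the character $\prod\det(g_i)^{i/c}$ identifies $A_G(x)=\pi_1(O_\p)$ with $\Gamma_c$ \cite[\S 6.1]{CM}. This character sends a scalar $\zeta$ to $\zeta^{d/c}$. So $A_G(x)$ is generated by a generator $z$ of the centre of $G$. Every Levi subgroup $L$ contains $z$, and Lemma \ref{levi} gives $A_L(x)=A_G(x)$ whenever $x\in\fl$.

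\begin{Prop}\label{A}
Let $L\subset G$ be the Levi subgroup with blocks of sizes $i_1e,\dots,i_te$, and let $O'=\prod_jO_{[e^{i_j}]}$. Then $X'=X_L(O')$ is terminal and $\mathrm{Cl}(X')$ is finite.
\end{Prop}

\begin{proof}
We check the hypotheses of Lemma \ref{qt}. The reductive part of $[\fl,\fl]^{x'}$ is $\bigoplus sl(i_j)$. If $e=1$, then $X'$ is a point. If $e>1$, an orbit $L\cdot y$ of codimension $2$ arises by replacing one factor $[e^{i_j}]$ with $[e^{i_j-1},e-1,1]$, and the singularity along it has type $A_{e-1}$ \cite[Theorem 3.2]{KP1}. Since $y$ has a Jordan block of size $1$, the group $L^y$ is connected. As $z$ has order $e$ in $A_L(x')$, Lemma \ref{key} applies to $L$, with $M=L$.
\end{proof}

\noindent
{\bf Construction of a Q-factorial terminalization.}
Let $X^0\to O_\p$ be a connected covering of degree $e$. Then $e$ divides $c$, and $e$ determines the covering because $\pi_1(O_\p)$ is cyclic. Let $i_1,\dots,i_t$ be the column lengths of $\p/e$, so that $\p=\sum_j[e^{i_j}]$. Take $L$, $O'$, $X'$ as in Proposition \ref{A}, and let $Q$ be the corresponding block triangular group.

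Induction in $sl(d)$ adds Jordan types \cite[\S 7.2]{CM}, so $O_\p$ is induced from $O'$. The finite fibre $\mu^{-1}(x)$ is a single orbit of $G^x=\langle z\rangle(G^x)^0$, and $z$ acts trivially on it. Hence $\deg\mu=1$. By Lemma \ref{ind}, $Z$ has degree $e$ over $\bar O_\p$, so $Z=X$ and $\mu'$ is a {\bf Q}-factorial terminalization.

Explicitly, write $X_{\mathbf d}$ for the finite cover associated with the universal covering of $O_{\mathbf d}$. The character above shows that $\pi_1(O')\to A_L(x')$ is the product map $\Gamma_e^t\to\Gamma_e$. So $X'=(\prod_jX_{[e^{i_j}]})/H$, where $H$ is the kernel of that map.

\section{$\g=sp(2n)$}

Until the construction at the end of this section, we treat symplectic and orthogonal groups together, for use in \S 3. Let $V$ carry a nondegenerate skew-symmetric or symmetric form, with isometry group $K$. Put $G=G(V):=K^0$, which is $Sp(V)$ or $SO(V)$. Call an integer {\em good} if it is even in the symplectic case or odd in the orthogonal case, and {\em bad} otherwise. A partition is {\em admissible} if its bad members have even multiplicities. Let $a(\p)$ be the number of distinct good members. The {\em gap} at row $s$ is $p_s-p_{s+1}$. We use three classical facts.

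\medskip\noindent
(F1) \cite[\S\S 5.1, 6.1, 6.2]{CM} Jordan types identify the nilpotent $K$-orbits with the admissible partitions of $\dim V$, and the closure order with the dominance order. A $K$-orbit is a single $G$-orbit, except that in the orthogonal case it splits in two when $\p$ is {\em very even}, that is, nonempty with no odd member. Then $O_\p$ denotes either of the two. The reductive part of $K^x$ is
$$\prod_{i\ \mathrm{good}}O(r_i)\times\prod_{i\ \mathrm{bad}}Sp(r_i).$$
The order of $A_G(x)$ is $2^{a(\p)}$ for $Sp(V)$ and $2^{\max(a(\p)-1,0)}$ for $SO(V)$.

\medskip\noindent
(F2) \cite[\S 7.3]{CM} The orbit induced from $O_{\mathbf d}\times O_{\p'}\subset gl(s)\oplus\g(V')$ has as its Jordan type the largest admissible partition dominated by $\p'+2\mathbf d$.

\medskip\noindent
(F3) \cite[3.4 and \S 12]{KP2} Every orbit of codimension $2$ in $\bar O_\p$ is obtained by changing a few rows of $\p$ at a gap $p_s-p_{s+1}\ge2$. For the gaps that we shall meet, the change and the singularity are as follows, with $k=p_{s+1}\ge0$.
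$$
\begin{array}{c|c|c|l|l}
 &\text{gap}&p_s&\text{change of rows}&\text{type}\\ \hline
\text{(a)}&2&\text{good}&[k+2,k]\to[(k+1)^2]&A_1\\
\text{(b)}&4&\text{good}&[k+4,k]\to[(k+2)^2]&A_3\\
\text{(c)}&3&\text{good}&[k+3,k^2]\to[(k+1)^3]&A_1\\
\text{(d)}&3&\text{bad}&[(k+3)^2,k]\to[(k+2)^3]&A_1\\
\text{(e)}&2&\text{bad}&[(k+2)^2,k^2]\to[(k+1)^4]&\text{one or two $A_1$ branches}
\end{array}
$$

\begin{Lem}\label{W}
In cases {\rm (a)} and {\rm (b)}, write $V=W\perp W^\perp$, where $W$ is $x$-stable and carries the rows of $\p$ that are changed. Let $-1_W\in G(W)\subset G$ act as $-1$ on $W$ and as $1$ on $W^\perp$. Then the orbit of codimension $2$ contains a point $y\in\overline{G(W)\cdot x}$ with $-1_W\in(G(W)^y)^0$. Moreover, $-1_W$ is nontrivial in $A_G(x)$.
\end{Lem}

\begin{proof}
The decomposition exists by (F1). Put $\dim W=2l$. Since $x|_W$ is not very even, $\overline{G(W)\cdot x}$ contains every $y\in\g$ which equals $x$ on $W^\perp$ and has type $[l,l]$ on $W$. These elements meet every $G$-orbit of the new Jordan type, because a reflection of $W$ exchanges the two orbits when there are two. The reductive part of $G(W)^y$ is $Sp(2)$ in case (a) and $SO(2)$ in case (b). So $G(W)^y$ is connected, and it contains $-1_W$. Finally, $-1_W$ has determinant $-1$ in the factor $O(r_{p_s})$ of $K^x$.
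\end{proof}

Consider the following two moves $\p\to\p'$ at a row $s$. They are the two types of induction in \cite{N1}, which go back to \cite{He}.

\medskip\noindent
(Type I) Suppose that the gap at row $s$ is at least $3$, or is $2$ with $p_s$ bad. Subtract $2$ from $p_1,\dots,p_s$.

\smallskip\noindent
(Type II) Suppose that $p_s=p_{s+1}$ is a good member of multiplicity exactly $2$. Subtract $2$ from $p_1,\dots,p_{s-1}$, and subtract $1$ from $p_s$ and $p_{s+1}$.

\medskip
In both cases $\p'$ is an admissible partition of $\dim V-2s$. Type I preserves $a(\p)$, and type II lowers it by one. Call $\p$ {\em reduced} if no move applies.

\begin{Prop}\label{C}
If $\p$ is reduced, then $X_G(O_\p)$ is terminal and has finite class group.
\end{Prop}

\begin{proof}
We check the hypotheses of Lemma \ref{qt}. There is no move of type II, so no factor $O(2)$ occurs in (F1), and the reductive part of $\g^x$ is semisimple. There is no move of type I, so only case (a) of (F3) occurs. By Lemma \ref{W}, we may apply Lemma \ref{key} with $M=G(W)$ and $z=-1_W$.
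\end{proof}

Now start from any admissible $\p$. Apply moves, at rows $s_1,\dots,s_t$ say, until a reduced partition $\p'$ is reached. Let $b$ be the number of moves of type II, so that $a(\p')=a(\p)-b$. Let $Q\subset G$ be the stabilizer of an isotropic flag $0=F_0\subset F_1\subset\dots\subset F_t$ with $\dim F_j/F_{j-1}=s_j$. Put
\begin{equation}\label{data}
L=\prod_jGL(s_j)\times G(V'),\qquad O'=\{0\}\times O_{\p'},\qquad X'=X_L(O')=X_{G(V')}(O_{\p'}),
\end{equation}
where $V'$ is a complement to $F_t$ in $F_t^\perp$.

\begin{Lem}\label{flags}
The orbit induced from $O'$ has Jordan type $\p$. For $x$ of type $\p$, there are at least $2^b$ flags of the form $gF_\bullet$ with $g\in K$ and $Ad_{g^{-1}}(x)\in\fn+O'$.
\end{Lem}

\begin{proof}
First consider a single move $\p\to\p''$ at row $s$. For type I we have $\p=\p''+2[1^s]$. For type II, the partition $\p''+2[1^s]$ is not admissible, and $\p$ is obtained from it by moving one box from row $s$ to row $s+1$. The first assertion now follows from (F2) and the transitivity of induction.

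Next we exhibit isotropic subspaces $E\subset\ker x$ of dimension $s$ such that $x$ has type $\p''$ on $E^\perp/E$. The $x$-stable decompositions below exist by (F1). For type I, write $V=V_1\perp V_2$, where $V_1$ carries the first $s$ rows. Take $E=\ker(x|_{V_1})$, so that $E^\perp=xV_1\oplus V_2$. For type II, write
$$V=V_1\perp(U_+\oplus U_-)\perp V_2,$$
where $V_1$ carries the first $s-1$ rows and $U_\pm$ are isotropic Jordan blocks of size $p_s$, dual to each other. There are now two choices:
$$E_\pm=\ker(x|_{V_1\oplus U_\pm}),\qquad E_\pm^\perp=xV_1\oplus U_\pm\oplus xU_\mp\oplus V_2.$$

Repeating this in $E^\perp/E$, we obtain at least $2^b$ isotropic flags $E_\bullet$ such that $xE_j\subset E_{j-1}$ and $x$ has type $\p'$ on $E_t^\perp/E_t$. By Witt's theorem each of them is $gF_\bullet$ for some $g\in K$. After multiplying $g$ by an isometry of $V'$, we have $Ad_{g^{-1}}(x)\in\fn+O'$.
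\end{proof}

\noindent
{\bf Construction of a Q-factorial terminalization.}
For $G=K=Sp(2n)$, take the data (\ref{data}). The flags of Lemma \ref{flags} give distinct points $[g,Ad_{g^{-1}}(x)]$ of $\mu^{-1}(x)$. Therefore
$$\deg\mu\cdot|A_L(x')|\ \ge\ 2^b\cdot2^{a(\p)-b}=|\pi_1(O_\p)|.$$
The Theorem for $sp(2n)$ follows from Proposition \ref{C} and Lemma \ref{ind}.

\begin{Exam}
In $sp(14)$, a move of type I at row $1$ takes $[8,2^2,1^2]$ to $[6,2^2,1^2]$, and a second one gives $[4,2^2,1^2]$. A move of type II at row $2$ then gives the reduced partition $[2,1^4]$. Here $L=GL(1)^2\times GL(2)\times Sp(6)$ and $X'=\C^6$, so $\mu'$ is a crepant resolution.
\end{Exam}

\section{$\g=so(m)$}

Put $G=Spin(m)$, and let $\{1,\epsilon\}$ be the kernel of $\rho:G\to SO(m)$. An admissible partition is {\em rather odd} if no odd member is repeated. The computation of $\pi_1(O_\p)$ in \cite[Corollary 6.1.6]{CM} amounts to the following.

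\medskip\noindent
(F4) For nilpotent $x$, we have $\epsilon\notin(G^x)^0$ if and only if the Jordan type of $x$ is rather odd.

\medskip\noindent
{\bf (A) Rather odd partitions.}
We use one move.

\medskip\noindent
(Type I$^2$) Suppose that the gap at row $s$ is at least $5$, or is $4$ with $p_s$ even. Subtract $4$ from $p_1,\dots,p_s$.

\medskip
This preserves both rather oddness and $a(\p)$. Apply it as long as possible, at rows $s_1,\dots,s_t$ say, and call the result $\p'$. Every gap $\ge2$ of $\p'$ then appears in the table of (F3). Let $Q$ be the preimage in $G$ of the stabilizer of an isotropic flag with successive quotients of dimensions $2s_1,\dots,2s_t$. Put
$$\bar L=\prod_jGL(2s_j)\times SO(V'),\qquad L=\rho^{-1}(\bar L),\qquad O'=\prod_jO_{[2^{s_j}]}\times O_{\p'}.$$

\begin{Prop}\label{spin}
The variety $X'=X_L(O')$ is terminal and has finite class group. Moreover, $|A_L(x')|=|\pi_1(O_\p)|$.
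\end{Prop}

\begin{proof}
When an element of $\fl$ is viewed in $so(m)$, each Jordan block in a factor $gl(2s_j)$ appears twice. So $x'$ is rather odd in $so(m)$, and $\epsilon$ is nontrivial in $A_L(x')$ by (F4). Stabilizers in $GL(2s_j)$ are connected, whence
$$|A_L(x')|=2\,|A_{\bar L}(x')|=2\cdot2^{\max(a(\p)-1,0)}=|\pi_1(O_\p)|.$$
The reductive part of $[\fl,\fl]^{x'}$ is a sum of the $sl(s_j)$ and of symplectic Lie algebras, so it is semisimple. By Lemma \ref{qt}, it remains to apply Lemma \ref{key} to each orbit $L\cdot y$ of codimension $2$ in $\bar O'$. Such an orbit differs from $O'$ in one factor.

Suppose that $[2^{s_j}]$ is replaced by $[2^{s_j-1},1^2]$, or that $\p'$ is changed as in (c), (d) or (e). Then all branches have type $A_1$, and $y$ has a repeated odd member in $so(m)$. By (F4) and Lemma \ref{levi}, we get $\epsilon\in(L^y)^0$. Take $M=L$ and $z=\epsilon$.

Suppose that $\p'$ is changed as in (a) or (b). Choose $W\subset V'$ and the $so(V')$-component of $y$ as in Lemma \ref{W}, and let the other components of $y$ be those of $x'$. Put $M=\rho^{-1}(SO(W))=Spin(W)\subset L$. Since $(M^y)^0$ maps onto $(SO(W)^y)^0$, the element $-1_W$ has a lift $z\in(M^y)^0$. In the Clifford algebra, $z=\pm e_1\cdots e_{2l}$ for an orthonormal basis of $W$. So $z$ is central in $M$, and $z^2=\epsilon^l$.

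In case (a) the singularity is $A_1$, and $z$ is nontrivial in $A_L(x')$ because its image in $A_{\bar L}(x')$ is nontrivial by Lemma \ref{W}. In case (b) the singularity is $A_3$ and $l=k+2$ is odd. Hence $z^2=\epsilon$, and $z$ has order $4$ in $A_L(x')$.
\end{proof}

\noindent
{\bf Construction of a Q-factorial terminalization.}
We have $\p=\p'+2\sum_j[2^{s_j}]$, and every intermediate partition is admissible. By (F2), the orbit induced from $O'$ has type $\p$. If $\p$ is very even and we obtain the other orbit of this type, we conjugate $(Q,O')$ by an element of $O(m)\setminus SO(m)$. The Theorem for rather odd $\p$ now follows from Proposition \ref{spin} and Lemma \ref{ind}.

Explicitly, $X'=(\prod_jX_{[2^{s_j}]}\times X_{\p'})/H$, where $H$ is the kernel of
$$\pi_1(O')=(\Z/2\Z)^t\times\pi_1(O_{\p'})\longrightarrow A_L(x').$$
Each factor $\Z/2\Z$ maps into $\{1,\epsilon\}$, since it has trivial image in $A_{\bar L}(x')$. It maps onto $\{1,\epsilon\}$, since otherwise $X'$ would have a factor with $A_1$ singularities. If $\dim V'\ge3$, the factor $\pi_1(O_{\p'})$ maps isomorphically. So $H$ consists of the elements of sum zero in $(\Z/2\Z)^t\times\{1,\epsilon\}\cong(\Z/2\Z)^{t+1}$, as in \cite{N1}. Otherwise $\dim V'\le1$, and the last factor is omitted.

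\medskip\noindent
{\bf (B) The remaining partitions.}
Put $a=a(\p)$. Since $\p$ is not rather odd, $a\ge1$. By (F4), $\pi_1(O_\p)=A_{SO(m)}(x)$, which has order $2^{a-1}$.

\medskip\noindent
{\bf Construction of a Q-factorial terminalization.}
Take the data (\ref{data}) for $SO(m)$. By Lemma \ref{flags}, $O'$ induces $O_\p$. Consider the set of all flags $gF_\bullet$ with $g\in O(m)$ and $Ad_{g^{-1}}(x)\in\fn+O'$. It has at least $2^b$ elements. Call such a flag {\em proper} if $g$ can be chosen in $SO(m)$. Distinct proper flags give distinct points of $\mu^{-1}(x)$.

If $b<a$, then $\p'$ has an odd member. A reflection of $V'$ then preserves both $F_\bullet$ and $O'$, so every flag is proper. Hence
$$\deg\mu\cdot|A_L(x')|\ge2^b\cdot2^{a-b-1}=2^{a-1}.$$
If $b=a$, choose an element of $O(m)^x$ of determinant $-1$; one exists because $a\ge1$. It permutes the flags and takes improper flags to proper ones. So $\deg\mu\ge2^{b-1}=2^{a-1}$.

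In both cases Proposition \ref{C} and Lemma \ref{ind} show that $Z=X$ and that $\mu'$ is a {\bf Q}-factorial terminalization. Finally, replace $Q$ and $L$ by their preimages in $Spin(m)$. This does not change $\mu$. It does not change $X'$ either, since $|A_L(x')|$ cannot grow by Lemma \ref{ind}(1). This completes the proof of the Theorem. \hfill$\square$

\begin{Exams}
(1) The partition $[9,5,1]$ is rather odd and admits no move of type I$^2$. Its two orbits of codimension $2$ both fall under case (b), and $X$ is itself {\bf Q}-factorial and terminal.

(2) For the regular orbit of $so(9)$ we have $[9]\to[5]\to[1]$. Thus $\bar L=GL(2)\times GL(2)$ and $X'=\C^4/\{\pm1\}$. This shows that the case $\dim V'=1$, which is set aside in \cite{N1}, does occur. It needs no separate treatment here.
\end{Exams}

\end{document}
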